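# The minimal Hilbert function of the first infinitesimal neighborhood of points in $\mathbb P^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h$ be the Hilbert function of a finite set of points in $\mathbb P^2$. Geramita, Migliore and Sabourin asked whether there is a least function $h^{\min}$ among the Hilbert functions of double point schemes whose support has Hilbert function $h$. We prove that $h^{\min}$ exists for every $h$ and in every characteristic, and we give a formula for it. This proves their conjecture for generic $h$ and, after a necessary adjustment, their conjecture for arbitrary $h$. We also find all $h$ that determine the Hilbert function of the double points, with no hypothesis on the position of the support.

## 1. Introduction

The Hilbert functions of finite sets $X\subset\mathbb P^2$ are classified, but those of their first infinitesimal neighborhoods $2X$ are not. For general points the answer is part of the Alexander–Hirschowitz theorem [AH]. For special points, Geramita, Migliore and Sabourin [GMS] proposed to fix $h=h_X$ and study the possible functions $h_{2X}$.

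Their main theorem [GMS, Theorem 6.1] decides when all *linear configurations* with Hilbert function $h$ give the same $h_{2X}$. Cooper, Harbourne and Teitler [CHT] generalized this work to bounds for arbitrary fat points, given information about which points are collinear. We ask what follows from $h$ alone. A greatest function $h^{\max}$ always exists [GMS, Theorem 7.3], but the other extreme was left open:

> *Is there a set $C$ with $h_C=h$ such that $h_{2C}\le h_{2X}$ whenever $h_X=h$? If so, what is $h_{2C}$?*

For the generic Hilbert function of $\binom d2$ points, star configurations have this property [GMS, Theorem 7.10]; see also [CCGV]. Geramita, Harbourne and Migliore classified the possibilities for at most nine points and for points on a conic [GHM1, GHM2], and recorded the general question as open. Geramita and Hà [GH] settled eleven points with generic Hilbert function. Candidates for $C$ were proposed in [GMS, Conjectures 7.12 and 7.13].

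We answer the question for all $h$ (Theorem 5.2). If $h$ has type vector $(n_1,\dots,n_r)$, then
$$h^{\min}(t)=\sum_{j=0}^{r-1}\Big(\min\{2n_{r-j},(t-2j+1)_+\}+\min\{n_{r-j},(t-2j)_+\}\Big),$$
where $a_+=\max\{a,0\}$. The first conjecture holds as stated. The second adds arbitrary points to a star configuration. It is true when these points are suitably aligned, and can fail otherwise (Example 3.3).

This lets us remove the restriction to linear configurations from the uniqueness problem:

> *For which $h$ do all sets $X$ with $h_X=h$ have the same $h_{2X}$?*

This happens exactly when $n_{i+1}\ge 2n_i$ and $n_{i+1}\ne n_i+2$ for all $i$ (Theorem 6.2). In §7 we extend the lower bound to codimension two in $\mathbb P^N$.

Our method is to project to a line, as in the numerical character of Gruson and Peskine [GP]. The problem then becomes one of bounding degrees of submodules of a free $k[y,z]$-module. (Related inequalities for splitting types of line bundles on curves appear in [LV, §5].) In §4 we obtain two such bounds by deforming a curve of least degree through $X$, using a Bézoutian and the Frobenius map. In §5 we combine them by induction on the factors of that curve.

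## 2. Preliminaries

Let $k$ be an algebraically closed field. Put $R=k[x,y,z]$, $S=k[y,z]$ and $K=k(y,z)$. If $X$ has ideal $I_X=\bigcap\wp_i$, then $2X$ has ideal $I_{2X}=\bigcap\wp_i^2$. We use the same letter for a form and its curve.

For a sequence of positive integers, define the function
$$\langle d_0,\dots,d_{s-1}\rangle(t)=\sum_i\min\{d_i,(t-i+1)_+\}.$$
The Hilbert function of a nonempty finite set is uniquely of the form $h=\langle n_r,\dots,n_1\rangle$ with $0<n_1<\dots<n_r$. Here $(n_1,\dots,n_r)$ is the *type vector*, and $r$ is the least degree of a curve through the set [GMS, §2]. For $0\le j<r$ put
$$c_j=n_{r-j}+j,\qquad \gamma_j=c_j-r .$$
Then $\gamma_0\ge\dots\ge\gamma_{r-1}\ge0$, and
$$h(t)=\sum_{j<r}\big((t-j+1)_+-(t-c_j+1)_+\big).\tag{2.1}$$
We write $\gamma_J=\sum_{j\in J}\gamma_j$.

**Definition 2.1.** Set $h^*=\langle 2n_r,n_r,2n_{r-1},n_{r-1},\dots,2n_1,n_1\rangle$. Equivalently,
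$$h^*(t)=\sum_{i<2r}(t-i+1)_+-\sum_{j<r}\big((t-2c_j+1)_++(t-c_j-j)_+\big).\tag{2.2}$$

Sorting these $2r$ entries into non-increasing order would give the function $dbl(h)$ of [GMS]. We leave them unsorted.

**Definition 2.2.** Let $f$ be a nonzero form of least degree $r\ge 1$ in $I_X$. The pair $(X,f)$ is *admissible* if $f$ is monic and separable as an element of $K[x]$, and the points of $X$ have coordinates $[a:b:1]$ with distinct values of $b$.

A change of coordinates makes any such pair admissible. Indeed, $f$ is squarefree by minimality. Take for $z=0$ a line that misses $X$ and meets $f$ in $r$ distinct points, and take for $[1:0:0]$ a general point of that line.

**Lemma 2.3.** *Let $(X,f)$ be admissible, and let $f=DE$ with $D,E$ monic and nonconstant. Then $(X\cap D,D)$ and $(X\setminus D,E)$ are admissible.*

*Proof.* Only minimality of the degrees needs checking. A form of smaller degree through either subset, multiplied by the other factor, would be a form of degree less than $r$ in $I_X$. ∎

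**Remark 2.4.** For a finitely generated graded torsion-free $S$-module $M$, define $d(M)$ by
$$\dim M_t=(t+1)\operatorname{rank}M-d(M)\qquad(t\gg0).$$
Then $d$ is additive on short exact sequences, and $d(\bigoplus S(-b_i))=\sum b_i$. We use three standard facts about a graded submodule $M$ of a graded free module $N$ of finite rank.

1. The saturation $M'=N\cap KM$ is free, and $d(M')\le d(M)$. Freeness holds because $N/M'$ is torsion-free, hence of projective dimension at most one.
2. If $M$ is saturated, then $\operatorname{Hom}_S(N/M,S)$ has a homogeneous basis lowering degrees by integers whose sum is $d(N)-d(M)$. Indeed, $N/M$ has finite colength in its double dual, which is free.
3. If $M$ is free, the $i$-th smallest degree in a homogeneous basis of $M$ is at least the corresponding degree for $N$.

Let $P_s\subset R$ be the $S$-module of polynomials of degree less than $s$ in $x$. For an admissible pair, division by $f$ and by $f^2$ gives
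$$A:=I_X\cap P_r\cong I_X/(f),\qquad B:=I_{2X}\cap P_{2r}\cong I_{2X}/(f^2).$$
The quotients $P_r/A=R/I_X$ and $P_{2r}/B=R/I_{2X}$ are Cohen–Macaulay of dimension one. Hence $A$ and $B$ are free, of ranks $r$ and $2r$. By (2.1), $A$ has a basis $g_0,\dots,g_{r-1}$ with $\deg g_j=c_j$. Also
$$d(A)=|X|+\binom r2=\sum_j c_j,\qquad d(B)=3|X|+\binom{2r}2=3\sum_j c_j+\binom{r+1}2.\tag{2.3}$$

## 3. Staircase configurations

We first show that $h^*$ occurs. Put $c_r=r$ and $\gamma_r=0$.

**Definition 3.1.** Choose lines $\lambda_0,\dots,\lambda_r,\mu_1,\dots,\mu_{\gamma_0}$, all distinct and no three concurrent. Let
$$Y=\{\lambda_j\cap\mu_i:1\le i\le\gamma_j\}.$$
The *staircase configuration* $C$ associated to $h$ is the union of $Y$ and the points $\lambda_i\cap\lambda_j$ with $i<j$.

This is an instance of the configuration $C_h$ of [GMS, §7], in which the $\gamma_j$ additional points on $\lambda_j$ are arbitrary. If $\Delta h=(1,2,\dots,r,s)$ with $s\le r$, it is their configuration $C_{r+1,s}$.

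**Proposition 3.2.** *We have $h_C=h$ and $h_{2C}=h^*$.*

*Proof.* The form $G_j=\mu_1\cdots\mu_{\gamma_j}\prod_{i\ne j}\lambda_i$ lies in $I_C$ and has degree $c_j$. It vanishes on $\lambda_i$ for $i\ne j$, and it cuts out exactly the $c_j$ points of $C$ on $\lambda_j$. Put $\lambda=\lambda_0\cdots\lambda_r$. Restriction to the lines gives exact sequences
$$0\to\lambda R\to I_C\to\bigoplus_{j=0}^r (R/\lambda_j)\,G_j\to0,$$
$$0\to\lambda I_Y\to I_{2C}\to\bigoplus_{j=0}^r (R/\lambda_j)\,G_j^2\to0.\tag{3.1}$$
The first gives $\dim(I_C)_t=\dim R_{t-r}+\sum_{j<r}(t-c_j+1)_+$, which is equivalent to (2.1).

Since the $\gamma_j$ are non-increasing, $\lambda_0\cdots\lambda_{j-1}\mu_1\cdots\mu_{\gamma_j}$ lies in $I_Y$. Filtering $I_Y$ by divisibility by $\lambda_0\cdots\lambda_{j-1}$ and restricting to $\lambda_j$, we obtain
$$\dim(I_Y)_s=\dim R_{s-r}+\sum_{j<r}(s-j-\gamma_j+1)_+.$$
With $s=t-r-1$, the sequence (3.1) now gives
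$$\dim(I_{2C})_t=\dim R_{t-2r}+\sum_{j<r}\big((t-c_j-j)_++(t-2c_j+1)_+\big),$$
which is equivalent to (2.2). ∎

**Example 3.3.** Let $\Delta h=(1,2,3,3)$. Then $C$ consists of the six intersection points of four lines and three further collinear points, and $\Delta h^*=(1,2,3,4,5,5,4,3)$.

Move the three further points along their lines $\lambda_j$ so that they are no longer collinear. By Bézout's theorem, a quintic singular at all nine points would be $\lambda$ times a line through those three. So there is none, whereas $h^*$ requires one. Thus the additional points in [GMS, Conjecture 7.13] cannot be arbitrary. ∎

## 4. Two inequalities for curves singular along $X$

Throughout this section, $k$ has characteristic $p>0$ and $(X,f)$ is admissible. Put $I=I_X$. A prime on a polynomial denotes $\partial/\partial x$.

**Definition 4.1.** Let $U\subset B$ and $V\subset A$ be graded $S$-submodules. For a monic divisor $D$ of $f$, let $\rho_U(D)$ be the rank of the image of $U$ in $R/(D^2)$, and let $\rho_V(D)$ be the rank of the image of $V$ in $R/(D)$. We say that $(U,V)$ *covers* $f$ if
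$$\rho_U(D)+\rho_V(D)\ge\deg D\quad\text{for all such }D.$$

Let $L$ be a splitting field of $f$ over $K$, and let $\theta_1,\dots,\theta_r\in L$ be the roots.

**Lemma 4.2.** *If $(U,V)$ covers $f$, we can choose for each $i$ one of the functionals*
$$(F,G)\mapsto F(\theta_i),\qquad (F,G)\mapsto F'(\theta_i),\qquad (F,G)\mapsto G(\theta_i)$$
*on $(U\oplus V)\otimes_S L$, so that the $r$ chosen functionals are linearly independent.*

*Proof.* For a set $Z$ of roots, let $\rho(Z)$ be the dimension of the span of all functionals belonging to roots in $Z$. Rado's theorem [R] says that independent representatives exist if and only if $\rho(Z)\ge|Z|$ for all $Z$.

The function $\rho(Z)-|Z|$ is submodular, so the union $Z_0$ of its minimizers is a minimizer. This set is Galois stable, so it is the set of roots of a divisor $D$ of $f$. Therefore $\rho(Z_0)=\rho_U(D)+\rho_V(D)\ge|Z_0|$. ∎

We now deform $f$. Introduce variables $\varepsilon_0,\dots,\varepsilon_{r-1}$ with $\deg\varepsilon_j=-\gamma_j$, and set
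$$g=f+\sum_j\varepsilon_jg_j\in I[\varepsilon].$$
This polynomial is homogeneous of degree $r$ and monic in $x$. By Hensel's lemma it has roots $\xi_i=\theta_i+s_i$ in $\Lambda=L[[\varepsilon]]$, with $s_i$ in the maximal ideal. The elements $g'(\xi_i)$ are units, and
$$\frac{\partial s_i}{\partial\varepsilon_j}=-\frac{g_j(\xi_i)}{g'(\xi_i)}.\tag{4.1}$$
The $g_j$ form a basis of $P_r\otimes K$, so the matrix $(g_j(\theta_i))$ is invertible. Hence $s_1,\dots,s_r$ is a system of coordinates on $\Lambda$.

Give $\varepsilon_j$ the *weight* $\gamma_j\ge0$. For $Q\in\Lambda$, let $\nu(Q)$ be the least weight of a monomial of $Q$, with $\nu(0)=\infty$. This is a valuation, and it vanishes on units. Since $S$ has no elements of negative degree,
$$Q\in S[\varepsilon]\text{ homogeneous of degree }e\quad\Longrightarrow\quad\nu(Q)\ge-e.\tag{4.2}$$

The next two lemmas concern Fedder's condition for $F$-purity [F]. The first uses the known link with squarefree initial terms (see [Kn]). The second is a version of the principle that $F$-pure pairs are log canonical [HW], and its proof uses the Cartier operator [Ka, §7].

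**Lemma 4.3.** *Let $\Phi$ be the determinant of an $m\times m$ matrix whose $i$-th column has entries in $L[T_i]$. If a squarefree monomial, possibly $1$, occurs in $\Phi$, then $\Phi^{p-1}\notin(T_1^p,\dots,T_m^p)$.*

*Proof.* Choose such a monomial that is minimal under divisibility, say $T_1\cdots T_l$. We may set the other variables to zero. After constant row operations, $\Phi$ becomes, up to a nonzero scalar, an $l\times l$ determinant with entries $a_{ji}+\delta_{ji}T_i+O(T_i^2)$.

The coefficients of the proper divisors of $T_1\cdots T_l$ are the principal minors of $(a_{ji})$, so all these minors vanish. The directed graph of nonzero entries of $(a_{ji})$ therefore has no cycle, since a shortest cycle would give a nonzero principal minor. Renumber so that $a_{ji}=0$ for $j\ge i$.

The first column is now divisible by $T_1$. Dividing by $T_1$ and then setting $T_1=0$ leaves a smaller determinant of the same form. By induction, $T_1\cdots T_l$ is the lexicographically least monomial of $\Phi$. Its $(p-1)$-st power thus occurs in $\Phi^{p-1}$. ∎

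**Lemma 4.4.** *Let $m\le r$, and let $\Phi\in L[T_1,\dots,T_m]$ satisfy $\Phi^{p-1}\notin(T_1^p,\dots,T_m^p)$. For an $m$-element set $J\subset\{0,\dots,r-1\}$, put $\Delta_J=\det(\partial s_i/\partial\varepsilon_j)_{i\le m,\,j\in J}$. Then*
$$\nu\big(\Phi(s_1,\dots,s_m)\big)\le\nu(\Delta_J)+\gamma_J.$$

*Proof.* Put $\partial=\prod_{j\in J}(\partial/\partial\varepsilon_j)^{p-1}$ and $\partial_T=\prod_{i\le m}(\partial/\partial T_i)^{p-1}$. We claim that
$$\partial\big(\Psi(s)\Delta_J\big)=\Delta_J^p\,(\partial_T\Psi)(s)\qquad\text{for all }\Psi\in L[T].\tag{4.3}$$
Both sides are linear over $L[T_1^p,\dots,T_m^p]$, so we may take $\Psi=T^\alpha$ with all $\alpha_i\le p-1$. We use differential forms in the $\varepsilon_j$ with $j\in J$, treating the other variables as constants. Then $\Psi(s)\Delta_J$ is the coefficient of the form $s^\alpha ds_1\wedge\dots\wedge ds_m$, and $\partial$ kills the coefficient of every exact $m$-form.

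If some $\alpha_i<p-1$, this form is exact and both sides of (4.3) vanish. Otherwise we use the congruence
$$s_i^{p-1}ds_i\equiv\sum_{j\in J}\Big(\frac{\partial s_i}{\partial\varepsilon_j}\Big)^p\varepsilon_j^{p-1}d\varepsilon_j\quad\text{modulo exact forms}.$$
It is an equality when $s_i$ is replaced by a single term. Both sides are additive modulo exact forms, because $((a+b)^p-a^p-b^p)/p$ has integer coefficients. So it holds for polynomials, and then degree by degree for power series. All these forms are closed, so we may wedge the $m$ congruences. Applying $\partial$ gives (4.3).

Now choose $\Psi=T^\alpha\Phi^{p-1}$ so that $(T_1\cdots T_m)^{p-1}$ occurs in $\Psi$. Then $(\partial_T\Psi)(s)$ is a unit. We may assume $\Delta_J\ne0$, and (4.3) gives
$$p\,\nu(\Delta_J)\ge(p-1)\nu(\Phi(s))+\nu(\Delta_J)-(p-1)\gamma_J.\qquad∎$$

The first inequality is easiest to see in rank one.

**Example 4.5.** Suppose $f$ is irreducible and does not divide the form $F\in I_{2X}$. We will see below that the Bézoutian
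$$\frac{F(x)f(u)-f(x)F(u)}{x-u}$$
lies in $I\otimes_SI\subset S[x,u]$. In the second factor, reduce modulo $f$ and take the coefficient of $g_0$. The result is an element of $I$ of degree $\deg F+r-1-c_0$. Evaluating at the roots of $f$ shows that it is nonzero. Since $I$ begins in degree $r$, we get $\deg F\ge c_0+1$. The deformation $g$ is needed when $F$ and $f$ have common factors. ∎

**Proposition 4.6.** *Suppose $(U,V)$ covers $f$, with $\operatorname{rank}U=m$ and $\operatorname{rank}V=r-m$. Then*
$$d(U)+d(V)\ge d(A)+\binom{m+1}2.$$

*Proof.* We may assume that $U$ and $V$ are saturated. The case $m=0$ is clear, so let $m\ge1$. Choose homogeneous bases $F_1,\dots,F_m$ of $U$ and $w_1,\dots,w_m$ of $\operatorname{Hom}_S(A/V,S)$. Extend each $w_i$ by zero on $fR$ to $I=A\oplus fR$, and then linearly to $K[x]$ and $\Lambda[x]$. We must show that
$$\delta:=d(U)+d(V)-d(A)-\binom{m+1}2$$
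is nonnegative.

Take variables $x_1,\dots,x_m,u_1,\dots,u_m$. Let $M$ be the $2m\times2m$ matrix whose rows are the values at these variables of
$$F_1,\dots,F_m,\ g,\ xg,\ \dots,\ x^{m-1}g.$$
Write $\operatorname{Van}$ for the Vandermonde product, and let $\Theta$ be the symmetric polynomial $\det M/\operatorname{Van}(x,u)$. Put
$$\Omega=\frac{\det M}{\prod_{i,j}(x_i-u_j)}=\pm\,\Theta\operatorname{Van}(x)\operatorname{Van}(u).$$
This element of $R^{\otimes 2m}[\varepsilon]$ is homogeneous of degree $d(U)+mr-\binom{m+1}2$. Tensor products are taken over $S$.

**Step 1: $\Omega\in I^{\otimes2m}[\varepsilon]$.** Since $I$ is a free $S$-module, we can check this after localizing at each height one prime of $S$. The localizations of $I$ and $R$ agree except at the primes $(\pi)$, where $\pi=y-bz$ and $[a:b:1]\in X$.

At such a prime, translate $x$ so that $a=0$. Then $I$ localizes to $(x,\pi)$, which has basis $\pi,x,x^2,\dots$. We must therefore show that if $l$ of the $2m$ variables are absent from a monomial of $\Omega$, then $\pi^l$ divides its coefficient. Since $\Omega$ vanishes when two $x_i$ or two $u_i$ coincide, at most one variable of each kind is absent. By symmetry it suffices to prove
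$$\pi\ \big|\ \Theta|_{x_1=0},\qquad \pi^2\ \big|\ \Theta|_{x_1=u_1=0}.$$

For the first assertion, a column of $M|_{x_1=0}$ is divisible by $\pi$, while $\operatorname{Van}(x,u)|_{x_1=0}$ is prime to $\pi$.

For the second, divide $\det M$ by $u_1-x_1$ and set $x_1=u_1=0$. The row belonging to a polynomial $H$ then contains the entries $H(0)$ and $H'(0)$. Each $H$ is congruent to $\kappa g$ modulo $(x,\pi)^2$ for some $\kappa\in S$. Thus
$$H(0)\equiv\kappa g(0)\pmod{\pi^2},\qquad H'(0)\equiv\kappa g'(0)\pmod\pi,\qquad \pi\mid g(0).$$
Every $2\times2$ minor of these two columns is therefore divisible by $\pi^2$, and so is the determinant. The remaining Vandermonde factors are prime to $\pi$. This proves Step 1.

**Step 2: contraction.** Apply $w_1\otimes\dots\otimes w_m$ to $\Omega$ in the variables $u_j$. By Step 1 and Remark 2.4(2), we obtain $Q\in I^{\otimes m}[\varepsilon]$, homogeneous of degree $\delta+mr$. It is $\operatorname{Van}(x)$ times a symmetric polynomial, hence a linear combination of alternants $\det(x_i^{\alpha_j})$.

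Reduce $Q$ modulo $g$ in each variable. Since $I[\varepsilon]=A[\varepsilon]\oplus gR[\varepsilon]$, the remainder has the form
$$\sum_{|J|=m}Q_J\det\big(g_j(x_i)\big)_{i\le m,\,j\in J},$$
where $Q_J\in S[\varepsilon]$ is homogeneous of degree $\delta-\gamma_J$. By (4.2),
$$\nu(Q_J)\ge\gamma_J-\delta.\tag{4.4}$$

**Step 3: evaluation at roots.** Apply Lemma 4.2. Exactly $m$ of the chosen functionals belong to $U$; number the corresponding roots $\theta_1,\dots,\theta_m$. Then a squarefree monomial occurs in
$$\Phi(T)=\det\big(F_j(\theta_i+T_i)\big)_{i,j\le m},$$
so Lemmas 4.3 and 4.4 apply to $\Phi$. Moreover, no nonzero element of $V\otimes L$ vanishes at all of $\theta_{m+1},\dots,\theta_r$.

Substituting $x_i=\xi_i$ makes $M$ block triangular. With $G=\prod_{i>m}(x-\xi_i)$, we obtain
$$Q(\xi_1,\dots,\xi_m)=\pm\,\Phi(s)\det\big(w_j(x^{i-1}G)\big)_{i,j\le m}.$$
At $\varepsilon=0$, the polynomials $x^{i-1}G$ form a basis of the polynomials of degree less than $r$ vanishing at $\theta_{m+1},\dots,\theta_r$. This space meets $V\otimes L$ only in zero, and $V\otimes L$ is the common kernel of the $w_j$ on $P_r\otimes L$. So the last determinant is a unit.

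By Step 2 and (4.1), $\Phi(s)$ is a unit times $\sum_JQ_J\Delta_J$. Now (4.4) and Lemma 4.4 give
$$\nu(\Phi(s))\ \ge\ \min_J\big(\gamma_J+\nu(\Delta_J)\big)-\delta\ \ge\ \nu(\Phi(s))-\delta.$$
The $s_i$ are coordinates, so $\Phi(s)\ne0$. Hence $\delta\ge0$. ∎

**Proposition 4.7.** *Suppose $(U,0)$ covers $f$, and write $\operatorname{rank}U=2r-l$, so that $0\le l\le r$. Then*
$$d(U)\ge d(A)+\binom{r+1}2+2\sum_{j=l}^{r-1}c_j.$$

*Proof.* We may assume that $U$ is saturated. Put $b=d(B)-d(U)$ and $\Gamma=\gamma_0+\dots+\gamma_{l-1}$. By (2.3), the assertion is that $b\le2lr+2\Gamma$. This is clear if $l=0$, so let $l\ge 1$.

Choose a homogeneous basis $w_1,\dots,w_l$ of $\operatorname{Hom}_S(B/U,S)$. The products $gg_j$ lie in $B[\varepsilon]$. For $|J|=l$, the determinant
$$Q_J=\det\big(w_i(gg_j)\big)_{i\le l,\,j\in J}\in S[\varepsilon]$$
is homogeneous of degree $2lr+\gamma_J-b$. Thus $\nu(Q_J)\ge b-2lr-\Gamma$. As an ordinary polynomial in $\varepsilon$, it has degree at most $l$.

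Consider the quotient of $P_{2r}\otimes\Lambda$ by the span of $U$ and the $gg_j$. Dividing first by $U$ shows that its zeroth Fitting ideal is generated by the $Q_J$. Dividing first by the $gg_j$ gives $\Lambda[x]/(g)\cong\Lambda^r$. So the same ideal contains
$$\Phi(s)=\det\big(F_j(\theta_i+s_i)\big)_{i,j\le r}$$
for all $F_1,\dots,F_r\in U$. By Lemmas 4.2 and 4.3, we can choose the $F_j$ so that
$$\Phi(s)^{p-1}\notin(s_1^p,\dots,s_r^p)=(\varepsilon_0^p,\dots,\varepsilon_{r-1}^p).$$

Some product of $p-1$ of the $Q_J$ therefore contains a monomial with all exponents at most $p-1$. This monomial has ordinary degree at most $(p-1)l$, so its weight is at most $(p-1)\Gamma$. It follows that $b-2lr-\Gamma\le\Gamma$. ∎

## 5. The minimal Hilbert function

For $0\le q\le r$, let $\mathcal L_q$ be the list of the $2r-q$ integers
$$c_j+j+1\quad(q\le j<r),\qquad 2c_j\quad(0\le j<r).$$
Let $\tau_q(e)$ be the sum of its $e$ smallest entries. The two inequalities of §4 are the extreme cases of the following one.

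**Proposition 5.1.** *Let $\operatorname{char}k>0$, let $(X,f)$ be admissible, and suppose $(U,V)$ covers $f$. Write $\operatorname{rank}V=r-q$ and $\operatorname{rank}U=q+e$, so that $e\ge0$. Then*
$$d(U)+d(V)\ge|X|+\binom r2+\binom{q+1}2+\tau_q(e).$$

*Proof.* If $e=0$, this is Proposition 4.6. If $V=0$, it is Proposition 4.7. Otherwise we use induction on $r$ and, for fixed $r$, on $\operatorname{rank}V$. Call a monic divisor $D\ne1$ of $f$ *tight* if $\rho_U(D)+\rho_V(D)=\deg D$. Since $e>0$, $f$ itself is not tight.

**Case 1: no divisor is tight.** Saturate $V$, and delete an element of largest degree from a homogeneous basis. Let $V'$ be the span of the remaining elements. The deleted degree is at least $c_q$, by Remark 2.4(3). Each $\rho_V(D)$ drops by at most one, so $(U,V')$ covers $f$. By induction,
$$d(U)+d(V)\ge|X|+\binom r2+\binom{q+1}2+(c_q+q+1)+\tau_{q+1}(e-1).$$
The last two terms together form a sum of $e$ entries of $\mathcal L_q$, so they total at least $\tau_q(e)$.

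**Case 2: some $D$ is tight.** Write $f=DE$ and $a=\deg D$. Put $X_1=X\cap D$ and $X_2=X\setminus D$. The pairs $(X_1,D)$ and $(X_2,E)$ are admissible by Lemma 2.3.

Let $U_1\subset I_{2X_1}/(D^2)$ and $V_1\subset I_{X_1}/(D)$ be the images of $U$ and $V$. The kernels have the form $D^2U_2$ and $DV_2$, with $U_2\subset I_{2X_2}/(E^2)$ and $V_2\subset I_{X_2}/(E)$.

Clearly $(U_1,V_1)$ covers $D$. For $D'\mid E$ we have
$$\rho_{U_2}(D')=\rho_U(DD')-\rho_U(D),$$
and similarly for $V_2$. Since $D$ is tight, $(U_2,V_2)$ covers $E$.

Put $q_1=\operatorname{rank}U_1=a-\operatorname{rank}V_1$ and $q_2=q-q_1$. Then $U_2$ has rank $q_2+e$ and $V_2$ has rank $r-a-q_2$. Additivity gives
$$d(U)+d(V)=\sum_{i=1}^2\big(d(U_i)+d(V_i)\big)+a(r-a)+aq_2+2ae.$$
Let primes denote the numerical data of $X_2$. By induction,
$$d(U)+d(V)\ge|X|+\binom r2+\left[\binom{q_1+1}2+\binom{q_2+1}2+aq_2\right]+\big[\tau'_{q_2}(e)+2ae\big].$$
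Since $a\ge q_1$, the first bracket is at least $\binom{q+1}2$.

Multiplication by $D$ embeds $I_{X_2}/(E)$ in $I_X/(f)$. By Remark 2.4(3), $c'_j+a\ge c_{j+a}$. Hence
$$(c'_j+j+1)+2a\ge c_{j+a}+(j+a)+1,\qquad 2c'_j+2a\ge2c_{j+a}.$$
If $j\ge q_2$, then $j+a\ge q$. So the entries of $\mathcal L'_{q_2}$, increased by $2a$, dominate distinct entries of $\mathcal L_q$. The second bracket is therefore at least $\tau_q(e)$. ∎

We can now prove the main result.

**Theorem 5.2.** *Let $k$ have any characteristic, and let $h$ have type vector $(n_1,\dots,n_r)$. Every finite set $X\subset\mathbb P^2$ with $h_X=h$ satisfies $h_{2X}(t)\ge h^*(t)$ for all $t$. Equality holds in all degrees for a staircase configuration. Thus $h^{\min}$ exists, and*
$$h^{\min}=\langle2n_r,n_r,2n_{r-1},n_{r-1},\dots,2n_1,n_1\rangle.$$

*Proof.* The assertion about equality is Proposition 3.2.

For the inequality, suppose first that $\operatorname{char}k>0$, and make $(X,f)$ admissible. Let $\beta_1\le\dots\le\beta_{2r}$ be the degrees of a homogeneous basis of $B$, and let $U$ be the span of its first $m$ elements. The pair $(U,A)$ covers $f$. Proposition 5.1 with $q=0$, together with (2.3), gives
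$$\beta_1+\dots+\beta_m\ge\tau_0(m)\qquad(0\le m\le2r).$$
Therefore
$$\sum_i(t+1-\beta_i)_+=\max_m\Big(m(t+1)-\sum_{i\le m}\beta_i\Big)\le\max_m\big(m(t+1)-\tau_0(m)\big)=\sum_{b\in\mathcal L_0}(t+1-b)_+.$$
The left side is $\dim B_t$. Since $R/I_{2X}=P_{2r}/B$, formula (2.2) gives $h_{2X}\ge h^*$.

Now suppose $\operatorname{char}k=0$, and choose affine coordinates for the points. The values of $h_X$ and $h_{2X}$ are ranks of matrices whose entries are integer polynomials in these coordinates. Only degrees $t\le3|X|$ matter, since both functions are constant afterwards.

Take the subring of $k$ generated by the coordinates. Invert one nonzero minor of largest size in each of these matrices, and one nonzero coordinate difference for each pair of points. The resulting ring is finitely generated over $\mathbb Z$. Reduction modulo a maximal ideal gives distinct points over a finite field with the same two Hilbert functions. The first case applies over the algebraic closure of that field. ∎

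**Corollary 5.3.** *Conjecture 7.12 of [GMS] holds: among sets with $\Delta h=(1,2,\dots,r,s)$, the configuration $C_{r+1,s}$ supports a double point scheme with least Hilbert function. Conjecture 7.13 holds for every $h$ when the additional points are placed as in Definition 3.1.* ∎

**Example 5.4.** For $\Delta h=(1,2,3,2,1)$, the theorem gives
$$\Delta h^{\min}=(1,2,3,4,5,6,2,2,1,1).$$
For $\Delta h=(1,2,3,4,1)$, it gives
$$\Delta h^{\min}=(1,2,3,4,5,6,5,5,1,1).$$
These agree with the minima found by case analysis in [GHM2] and [GH]. ∎

## 6. When does $h_X$ determine $h_{2X}$?

We need the following case of a theorem of Davis [D], as recalled in [GHM2, §2]. *If $X$ has type $(n_1,\dots,n_r)$ with $n_r\ge n_{r-1}+3$, then some line contains exactly $n_r$ points of $X$, and the remaining points have type $(n_1,\dots,n_{r-1})$.*

**Lemma 6.1.** *Let $X'$ have type $(n_1,\dots,n_{r-1})$. Let $X''$ consist of $n_r\ge2n_{r-1}$ points on a line $\ell$ that misses $X'$. Then $X=X'\cup X''$ has type $(n_1,\dots,n_r)$, and*
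$$h_{2X}(t)-h_X^*(t)=h_{2X'}(t-2)-h_{X'}^*(t-2).$$

*Proof.* The sequence
$$0\to\mathcal I_{X'}(t-1)\to\mathcal I_X(t)\to\mathcal O_\ell(t-n_r)\to0$$
is exact on global sections, because $H^1(\mathcal I_{X'}(t-1))=0$ for $t\ge n_r$. This gives the type. Next consider
$$0\to\mathcal I_{2X'}(t-2)\xrightarrow{\ \ell^2\ }\mathcal I_{2X}(t)\to\big(\mathcal I_{2X''}/(\ell^2)\big)(t)\to0.$$
Here $I_{2X''}=(\ell,G)^2$ with $\deg G=n_r$, so the last sheaf has no sections for $t\le n_r$. For $t>n_r$ we have $t-2\ge2n_{r-1}-1$, and Theorem 5.2 gives $H^1(\mathcal I_{2X'}(t-2))=0$. Hence
$$h_{2X}(t)=h_{2X'}(t-2)+\langle2n_r,n_r\rangle(t).$$
The functions $h^*$ satisfy the same recursion by definition. ∎

**Theorem 6.2.** *Let $h$ have type $(n_1,\dots,n_r)$. All sets $X$ with $h_X=h$ have the same $h_{2X}$ if and only if*
$$n_{i+1}\ge2n_i\quad\text{and}\quad n_{i+1}\ne n_i+2\qquad(1\le i<r).$$

*Proof.* By Proposition 3.2, the question is whether $h_{2X}=h^*$ always holds.

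Assume the conditions. If $r=1$, the points are collinear and $h_{2X}=\langle2n_1,n_1\rangle$. If the type is $(1,2)$, then $X$ consists of three non-collinear points and is a staircase configuration. In all other cases $n_r\ge n_{r-1}+3$. Davis's theorem, Lemma 6.1 and induction then give $h_{2X}=h^*$.

Conversely, suppose first that $n_{i+1}<2n_i$ for some $i$. Let $X$ be a linear configuration of the given type, that is, $n_j$ points on each of $r$ lines, avoiding the intersections of the lines. Remove each line twice, ordering the removals so that the lengths $d_0\ge\dots\ge d_{2r-1}$ of the successive traces are the sorted entries of $(2n_r,n_r,\dots,2n_1,n_1)$. The residual exact sequences give $h_{2X}\ge\langle d_0,\dots,d_{2r-1}\rangle$; see [CHT, Theorem 1.1].

Interchanging adjacent entries $d<d'$ in positions $j,j+1$ increases $\langle\cdots\rangle(t)$ by one when $d<t-j+1\le d'$, and leaves it unchanged otherwise. Sorting requires at least one such interchange, so $h_{2X}\ne h^*$.

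Suppose instead that $n_{i+1}\ge2n_i$ for all $i$, and that $n_{i+1}=n_i+2$ for some $i$. Then the type begins with $(1,3)$, $(2,4)$ or $(1,2,4)$. By Lemma 6.1 it suffices to treat these three types. For them, $\Delta h^*$ is nonzero in degrees $5$, $7$ and $7$, respectively.

For the first two types, take four or six points on a smooth conic $N$. These are complete intersections of type $(2,b)$, with $b=2$ or $3$. The square of the ideal is saturated and has syzygies in degrees $b+4$ and $2b+2$. Hence $\Delta h_{2X}(2b+1)=0$.

For the third type, add to the six points a point $P\notin N$. The six double points impose independent conditions on sextics, and $2P$ imposes three conditions on $N^2R_2$. So again $\Delta h_{2X}(7)=0$. ∎

## 7. Beyond the plane

**Corollary 7.1.** *Let $W\subset\mathbb P^N$ be reduced and arithmetically Cohen–Macaulay of codimension two, and let $h$ be the Hilbert function of its general plane section. Then, coefficient by coefficient,*
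$$\sum_t\dim\big(k[\mathbb P^N]/I_W^{(2)}\big)_t\,T^t\ \ge\ \frac{\sum_th^*(t)T^t}{(1-T)^{N-2}}.$$
*For every $h$ and $N\ge 2$, equality is attained.*

*Proof.* Let $N\ge 3$, and let $H$ be a general hyperplane. Its equation is a nonzerodivisor modulo the symbolic square $I_W^{(2)}$. The section $W\cap H$ is reduced and arithmetically Cohen–Macaulay. A form singular along $W$ restricts to a form singular along $W\cap H$, so $\Delta h_{2W}\ge h_{2(W\cap H)}$. The inequality follows from Theorem 5.2 by induction on $N$. A cone over a staircase configuration gives equality. ∎

**Remark 7.2.** Two related problems are not settled here. We have no formula for $h^{\max}$ in general. We also do not know whether a least Hilbert function exists for the schemes $mX$ with $m\ge3$ and $h_X$ fixed.
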